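\documentclass[twocolumn,prd,aps,nofootinbib,eqsecnum,amsfonts,amsmath]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\newcommand{\Lh}{\hat{\mathbf L}}
\newcommand{\xx}{\mathbf x}
\newcommand{\nn}{\mathbf n}
\newcommand{\zz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\lam}{\bm\lambda}
\newcommand{\sig}{\bm\sigma}
\newcommand{\Del}{\bm\Delta}
\newcommand{\thv}{\bm\theta}
\newcommand{\N}{\mathcal N}

\title{Tracking the orbital angular momentum of compact binaries from their
gravitational-wave signal through second post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed-form expression for the direction of the orbital angular
momentum $\mathbf L$ of a precessing binary in terms of the $\ell=2$ and
$\ell=3$ modes of its gravitational-wave (GW) signal at a single time. The
quadrupole-aligned direction and its later variants miss $\mathbf L$ by an angle
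of order $v^3$, where $v$ is the orbital velocity. The error of our expression is
$O(v^5)$, so it is correct through second post-Newtonian (PN) order. It holds for
bound orbits of any eccentricity, and for any masses, spins and spin-induced
quadrupole moments, none of which need to be known. The method measures the
in-plane spins from the current-type multipoles, removes their effect on the mass
quadrupole, and cancels the spin-spin force by means of an identity of the Kepler
problem. For eccentric orbits the order $v^5$ is the best that can be reached
without choosing a gauge, because the direction of $\mathbf L$ itself is gauge
dependent at that order. We also calculate the leading offset of the
quadrupole-aligned direction from $\mathbf L$, and obtain the in-plane spin of
each body from the signal and the total mass. All results are analytic and apply
to the inspiral.
\end{abstract}

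\maketitle

\section{Introduction}
\label{sec:intro}

Models of the gravitational-wave (GW) signal from precessing compact binaries
usually split it into a slowly changing rotation and a simpler waveform in the
rotating frame~\cite{Schmidt2012,Varma2019}. In post-Newtonian (PN) theory the
rotation can be read from the dynamics. In numerical relativity (NR) the motion of
the bodies depends on the coordinates, and it is better to read the rotation from
the waves.

Schmidt, Hannam, Husa and Ajith~\cite{Schmidt2011} did this by maximizing the
$(\ell=2,|m|=2)$ modes of the Weyl scalar $\Psi_4$ over orientations. They found
that the resulting ``quadrupole-aligned'' (QA) direction moves smoothly, and
presented evidence that it is the direction $\Lh$ of the orbital angular momentum.
O'Shaughnessy \emph{et al.}~\cite{OShaughnessy2011} introduced a closely related
principal axis, which is found from an eigenvalue problem. Boyle, Owen and
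Pfeiffer~\cite{Boyle2011} fixed the remaining rotation about the axis, and
Boyle~\cite{Boyle2013} defined an angular velocity of the waveform. These frames
are now also used for eccentric binaries~\cite{Thomas2026}.

The identification with $\Lh$ turned out to be approximate. Ochsner and
O'Shaughnessy~\cite{Ochsner2012} showed for quasi-circular orbits that the
principal axis departs from $\Lh$ at 1.5PN order, i.e., by an angle $O(v^3)$,
where $v$ is the orbital velocity. Boyle \emph{et al.}~\cite{Boyle2014} found that
the principal axis, the angular-momentum flux and the angular velocity of the
waves all point in different directions. Hamilton and Hannam~\cite{Hamilton2018}
confirmed that the QA direction differs from $\Lh$, and adopted it as a proxy.
One can instead fit a full PN model to the waveform~\cite{Sun2024}, at the price
of a long stretch of data, a model of the bodies and a nonlinear search. To our
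knowledge, no direction defined directly from the signal is known to agree with
$\Lh$ beyond 1PN order.

In this paper we construct one. The offset has two causes. The spins contribute
to the mass quadrupole, and they push the bodies out of the orbital plane, which
affects the time derivatives of that quadrupole. The spin-orbit part of both
effects is fixed by the in-plane spins, which are known to produce an asymmetry
between the $\pm m$ modes~\cite{Arun2009,Boyle2014}. We use this asymmetry to
measure them. The spin-spin part depends on the structure of the bodies, but it
can be eliminated without being measured.

Our main results are the following. (1) The explicit procedure of
Sec.~\ref{sec:algorithm} returns a direction $\Lh_{\rm GW}$ that satisfies
\begin{equation}
\Lh_{\rm GW}=\Lh+O(v^5)
\label{eq:main}
\end{equation}
at every point of any bound, non-radial orbit. It needs no input other than the
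signal. (2) For eccentric orbits, no function of the signal can do better for all
admissible definitions of $\mathbf L$. (3) For circular orbits the QA direction
has the nonzero offset~(\ref{eq:QA}) from $\Lh$, and no rule based on the mass
quadrupole alone can remove such an offset in general.

Section~\ref{sec:algorithm} states the procedure. Section~\ref{sec:pn} collects
the PN input and the assumptions behind Eq.~(\ref{eq:main}). In
Sec.~\ref{sec:results} we treat a non-precessing binary, derive
Eq.~(\ref{eq:main}) for a precessing one, and then establish results (3) and (2).
Section~\ref{sec:discussion} describes what remains open. We set $G=c=1$.

\section{Correction procedure algorithm}
\label{sec:algorithm}

The $\ell=2$ and $\ell=3$ modes are equivalent to four symmetric trace-free (STF)
tensors: the mass-type radiative moments $U_{ij}$, $U_{ijk}$ and the current-type
moments $V_{ij}$, $V_{ijk}$. Appendix~\ref{app:moments} fixes our conventions and
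shows how to extract them. We use their first time derivatives, which form the
Bondi news, and one second derivative, which is part of $\Psi_4$. We abbreviate
\begin{equation}
A_{ij}=\dot U_{ij},\qquad B_{ij}=\ddot U_{ij}.
\end{equation}
A subscript $n$, $\lambda$ or $z$ denotes contraction with one of the vectors
defined below. A subscript $+$ denotes contraction with the null vector
$\nn+i\lam$, so that, for example, $\sigma_+=\sigma_n+i\sigma_\lambda$. At each
time there are four steps.

\emph{Step 1: a first axis.} Let $\zz$ be the unit eigenvector of $A$ that belongs
to the middle eigenvalue, with its sign chosen so that
\begin{equation}
\epsilon_{ijk}z_iA_{jl}B_{kl}>0.
\label{eq:sign}
\end{equation}
Define $\bar A=A-A_{zz}\mathbf 1$ and $\bar B=B-B_{zz}\mathbf 1$.

\emph{Step 2: the orbit.} Complete $\zz$ to a right-handed orthonormal triad
$(\nn,\lam,\zz)$ with $\bar A_{\lambda\lambda}=0$ and $\bar A_{n\lambda}<0$. This
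fixes $\nn$ and $\lam$ up to a common sign, which has no effect on the result.
Calculate
\begin{align}
\omega&=\frac{\bar B_{\lambda\lambda}}{2\bar A_{n\lambda}},&
\N&=-\frac{\bar A_{n\lambda}}{4\omega},\nonumber\\
u&=-\frac{\bar A_{nn}}{2\N},&
k&=\frac{\bar B_{nn}}{2\N}-2u^2-3\omega^2 .
\label{eq:orbit}
\end{align}
As we will see, $\nn$ estimates the direction of the separation, $\omega$ the
orbital angular velocity, $u$ the ratio $\dot r/r$, and $k$ the ratio $M/r^3$.

\emph{Step 3: the spins.} With $\Pi=69\omega^2+12k-6u^2-30iu\omega$, define two
in-plane vectors $\sig$ and $\bb$ by
\begin{equation}
\sigma_+=\frac{\dot V_{+++}}{2B_{++}},\qquad
b_+=\frac72\sigma_+-\frac{4\dot V_{++}\dot U_{+++}}{3\N^2(2u-i\omega)\Pi}.
\label{eq:spins}
\end{equation}

\emph{Step 4: the correction.} Let $\beta_n=B_{nz}/\N$ and
$\beta_\lambda=B_{\lambda z}/\N$, and form
\begin{align}
\Gamma_1={}&2kb_\lambda
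+\tfrac1{12}\big[(4k+3u^2)\sigma_\lambda-3u\omega\sigma_n\big],
\label{eq:G1}\\
\Gamma_2={}&2\omega(k-u^2-\omega^2)b_n-u(3k-2u^2-2\omega^2)b_\lambda\nonumber\\
&+\tfrac1{36}\,\omega(48k-32\omega^2+7u^2)\sigma_n\nonumber\\
&-\tfrac1{36}\,u(66k-32\omega^2+7u^2)\sigma_\lambda .
\label{eq:G2}
\end{align}
The two correction angles are
\begin{align}
\theta_n&=\frac{6}{12k+4\omega^2+43u^2}
\left(\Gamma_2-\beta_n-\frac{7u}{4\omega}\beta_\lambda\right),\nonumber\\
\theta_\lambda&=\frac1{2\omega}
\left(\Gamma_1+\frac{\beta_\lambda}{4\omega}-\frac u2\theta_n\right),
\label{eq:theta}
\end{align}
and $\Lh_{\rm GW}$ is the unit vector along $\zz-\theta_n\nn-\theta_\lambda\lam$.

The procedure is covariant under rotations and does not depend on the distance to
the source. For a quasi-circular orbit we may put $u=0$ and $k=\omega^2$ without
loss of PN accuracy, and Eq.~(\ref{eq:theta}) becomes
\begin{equation}
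\theta_n=\frac{\omega\sigma_n}{6}-\frac{3\beta_n}{8\omega^2},\qquad
\theta_\lambda=\omega b_\lambda+\frac{\omega\sigma_\lambda}{6}
+\frac{\beta_\lambda}{8\omega^2}.
\end{equation}

\section{Post-Newtonian methods and approximations}
\label{sec:pn}

The bodies have masses $M_{1,2}=X_{1,2}M$, where $M$ is the total mass, and spins
$\mathbf S_{1,2}=M_{1,2}\mathbf a_{1,2}$. We write $\mu=X_1X_2M$,
$\delta=X_1-X_2$ and
\begin{gather}
\sig=X_2\mathbf a_1+X_1\mathbf a_2,\qquad \Del=\mathbf a_2-\mathbf a_1,\nonumber\\
\bb=\tfrac72\sig-2\delta\Del .
\label{eq:defs}
\end{gather}
We work in the center-of-mass frame with the canonical (Newton-Wigner) separation
$\xx=\xx_1-\xx_2=r\nn$ and its momentum $\mathbf p$. The orbital angular momentum
is $\mathbf L=\xx\times\mathbf p$, and $\lam=\Lh\times\nn$. The remaining orbital
variables are
\begin{equation}
u=\frac{\dot r}{r},\quad \omega=\frac{\lam\cdot\dot\xx}{r},\quad
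k=\frac M{r^3},\quad \N=\frac{\mu M}{r}.
\end{equation}
We reuse the symbols of Sec.~\ref{sec:algorithm} because the measured and the
dynamical quantities will turn out to agree at leading order.

Equation~(\ref{eq:main}) is a statement about the PN series in $v=(M/r)^{1/2}$.
We assume $|\mathbf a_{1,2}|=O(M)$ and a bound orbit with eccentricity
$e\le e_{\max}<1$. Then $|u|/\omega$, $k/\omega^2$ and $\omega^2/k$ are bounded,
$r\omega=O(v)$ and $M\omega=O(v^3)$. Error constants may depend on $e_{\max}$, the
mass ratio and the properties of the bodies.

Through 2PN order the Hamiltonian is~\cite{Damour2001,Poisson1998}
\begin{equation}
H=H_{\rm orb}+k\,\mathbf L\cdot\bb+\tfrac32\mu k\,Q_{ij}n_in_j ,
\label{eq:H}
\end{equation}
where $H_{\rm orb}$ is independent of the spins. The STF tensor $Q_{ij}=O(M^2)$ is
quadratic in the spins and contains the spin-induced quadrupole moments. We will
not need its value.

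The source moments, with their leading spin terms, are
\begin{align}
I_{ij}&=\mu x^{\langle i}x^{j\rangle}
+\frac\mu3\Big[5x^{\langle i}(\dot\xx\times\sig)^{j\rangle}
-4\dot x^{\langle i}(\xx\times\sig)^{j\rangle}\Big],\nonumber\\
I_{ijk}&=-\mu\delta\,x^{\langle i}x^jx^{k\rangle},\nonumber\\
J_{ij}&=-\mu\,x^{\langle i}
\big[\delta\,\xx\times\dot\xx+\tfrac32\Del\big]^{j\rangle},\nonumber\\
J_{ijk}&=\mu\,x^{\langle i}x^j
\big[(1-3\mu/M)\,\xx\times\dot\xx+2\sig\big]^{k\rangle},
\label{eq:moments}
\end{align}
where angle brackets denote the STF part. These are Eqs.~(3.14) and (3.20) of
Kidder~\cite{Kidder1995}. His covariant separation is
$\xx-\frac12\dot\xx\times\sig$ [see his Eq.~(3.8)], which turns his coefficient
$8/3$ in $I_{ij}$ into $5/3$. Up to nonlinear terms, a radiative moment of rank
$\ell$ is the $\ell$th time derivative of the corresponding source moment.

Fix a time $t_0$, and hold the triad $(\nn,\lam,\Lh)$ at its value at $t_0$ when
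taking components. The index $a$ runs over $n$ and $\lambda$, and $L$ labels the
third direction. Let $\zeta(t)=\xx(t)\cdot\Lh(t_0)$ be the height above the plane.
Hamilton's equations give
\begin{equation}
\ddot\zeta+k\zeta=f,\qquad \zeta(t_0)=0,\qquad \dot\zeta(t_0)=-krb_\lambda,
\label{eq:zeta}
\end{equation}
where, with $\mathbf w=\Lh\times\bb$,
\begin{equation}
f=k\,\mathbf w\cdot(2\dot\xx-3u\xx)-\frac{3M}{r^5}\,Q_{La}x_a .
\label{eq:f}
\end{equation}
Thus $\zeta/r=O(v^3)$ for a few orbits on either side of $t_0$.

We measure the error in each moment against the size of its Newtonian part, with
any factor $\delta$ left out. The derivation will need three levels of accuracy:
\begin{itemize}
\item errors $O(v^5)$ in $A_{aL}$ and $B_{aL}$, which are themselves $O(v^3)$;
\item errors $O(v^3)$ in $\dot V_{++}$ and $\dot V_{+++}$, which are themselves
$O(v)$;
\item errors $O(v^2)$ in the other components of $A$ and $B$, and in
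$\dot U_{+++}$.
\end{itemize}
Equations~(\ref{eq:moments})--(\ref{eq:f}) meet these requirements when they are
evaluated on a Kepler orbit with constant spins. To see this, we go through the
terms that we have omitted; their form is reviewed in Ref.~\cite{Blanchet2014}.

(i) \emph{Spin-independent PN terms.} In the acceleration, radiation reaction
included, these are combinations of $\xx$ and $\dot\xx$. In the mass moments they
are products of $\xx$ and $\dot\xx$, and in the current moments they contain one
further factor $\xx\times\dot\xx$. They can therefore enter $\ddot\zeta$,
$I_{aL}$, $J_{++}$ and $J_{+++}$ only through $\zeta$ and $\dot\zeta$. This makes
the corrections to $\ddot\zeta$ and $I_{aL}$ of order $v^2\cdot v^3$. It also makes
the whole spin-independent part of $J_{++}$ and $J_{+++}$ of order $v^3$.

(ii) \emph{Higher-order spin terms.} With one exception, these are smaller by at
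least $v^2$ than the spin-orbit terms that we keep. The spins precess at a rate
$O(v^2\omega)$, so holding them constant causes an error of the same relative
size. The exception is the bodies' own quadrupole moments, which add a term
$O(v^4)$ to $I_{ij}$. That term changes only through spin precession, and so it
enters $A$ and $B$ at $O(v^6)$; see also Ref.~\cite{Buonanno2013}. The leading spin
term in $I_{ijk}$ is $O(v^3)$.

(iii) \emph{Tails.} The tail convolves each Cartesian component of a moment with
its own past. It has relative size $O(v^3\ln v)$ and is dominated by the recent
past, also when the orbit precesses~\cite{Blanchet2011}. It therefore changes
$A_{aL}$ and $B_{aL}$ by $O(v^6\ln v)$, and $\dot V_{++}$ and $\dot V_{+++}$ by
$O(v^4\ln v)$. The associated freedom to shift the retarded time by $O(M\ln v)$
moves $\Lh$ by $O(v^6\ln v)$.

(iv) \emph{Other nonlinear terms.} These are $O(v^5)$ in $\dot U_{ij}$,
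$\dot V_{ij}$ and $\dot U_{ijk}$, and $O(v^3)$ in $\dot V_{ijk}$. They include the
memory. In the strain the memory builds up to Newtonian size, and this is why our
procedure uses only time derivatives of the strain.

\section{Analytic results}
\label{sec:results}

\subsection{Test case: non-precessing binary}
\label{sec:test}

Suppose first that the spins are parallel to $\Lh$. Reflection in the orbital
plane is then a symmetry, and $U_{aL}$, $V_{++}$ and $V_{+++}$ vanish exactly. In
particular, $\Lh$ is an eigenvector of $A$.

At leading order $A$ and $B$ are the trace-free parts of $T^{(3)}$ and $T^{(4)}$,
the third and fourth time derivatives of the planar tensor $T_{ab}=\mu x_ax_b$.
We list planar tensors by their $(nn,n\lambda,\lambda\lambda)$ components.
Appendix~\ref{app:kepler} shows that on any Kepler orbit
\begin{align}
T^{(3)}/\N&=(-2u,\;-4\omega,\;0),\label{eq:T3}\\
T^{(4)}/\N&=(4u^2+6\omega^2+2k,\;10u\omega,\;-8\omega^2),\label{eq:T4}\\
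T^{(5)}/\N&=\big({-u}(12u^2+42\omega^2+16k),\nonumber\\
&\qquad \omega(24\omega^2-8k-36u^2),\;60u\omega^2\big).\label{eq:T5}
\end{align}

The eigenvalues of $T^{(3)}$ are zero, along $\Lh$, and
$\N(-u\pm\sqrt{u^2+16\omega^2})$. Zero always lies between the other two, with
gaps of order $\N\omega$, so Step 1 selects $\pm\Lh$. For $\zz=\Lh$ the left side
of Eq.~(\ref{eq:sign}) is $\N^2\omega(56\omega^2+8k-4u^2)$. A bound orbit has
$u^2+\omega^2<2k$, so this exceeds $60\N^2\omega^3$ and the correct sign is chosen.

We now have $\bar A=T^{(3)}$ and $\bar B=T^{(4)}$ at leading order. A symmetric
$2\times2$ matrix with negative determinant has two null directions. In the two
corresponding right-handed bases its off-diagonal element takes opposite signs.
By Eq.~(\ref{eq:T3}), Step 2 therefore picks out the true $\pm(\nn,\lam)$.
Equation~(\ref{eq:orbit}) is the solution of Eqs.~(\ref{eq:T3}) and (\ref{eq:T4})
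for $\omega$, $\N$, $u$ and $k$.

Finally, the symmetry gives $\sigma_+=b_+=\beta_n=\beta_\lambda=0$, and the
correction vanishes. For a non-precessing binary the procedure returns $\Lh$
exactly, for as long as Step 1 selects that eigenvector.

\subsection{Precessing binary}
\label{sec:precessing}

We now allow arbitrary spins. If we drop the components $A_{aL}$, then $\Lh$ is an
exact eigenvector of $A$, with the gaps found above. Since these components are
$O(v^3)$, Step 1 gives
\begin{equation}
\zz=\Lh+\thv+O(v^6),\qquad \thv\perp\Lh,\qquad \thv=O(v^3).
\end{equation}
Step 2 is nondegenerate, so it gives $\nn$, $\lam$, $u/\omega$ and the logarithms
of $\omega$, $k$ and $\N$ with errors $O(v^2)$. It remains to show that Steps 3
and 4 find $\thv$ with an error $O(v^5)$.

We begin with the spins. Contraction with the null vector $\nn+i\lam$ removes all
trace terms. By Eq.~(\ref{eq:moments}) and item (i) of Sec.~\ref{sec:pn}, we may
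use $J_{+++}=2\mu x_+^2\sigma_+$, $J_{++}=-\frac32\mu x_+\Delta_+$ and
$I_{+++}=-\mu\delta x_+^3$. The derivatives in Appendix~\ref{app:kepler} then give
\begin{align}
\dot V_{+++}&=2\sigma_+B_{++},\nonumber\\
\dot V_{++}&=-\frac{3\N}{2r}(2u-i\omega)\Delta_+,\nonumber\\
\dot U_{+++}&=-\N r\,\delta\,\Pi .
\label{eq:plus}
\end{align}
Taking components in the measured triad rather than the true one changes the two
current moments by $O(v^3)$ and $\dot U_{+++}$ by $O(v^2)$, which is within the
errors that we allow.

The unknown separation cancels in the product of the last two equations, and
leaves $\delta\Delta_+$. With Eq.~(\ref{eq:defs}) we arrive at
Eq.~(\ref{eq:spins}). None of its denominators can vanish, because
$\mathrm{Re}\,B_{++}=\N(4u^2+14\omega^2+2k)$ and $\mathrm{Re}\,\Pi>75\omega^2$.
There is no division by $\delta$, so equal masses need no special treatment.
Step 3 therefore gives the in-plane parts of $\sig$ and $\bb$ with errors
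$O(Mv^2)$.

We turn to the mass quadrupole. With $\mathbf s=\Lh\times\sig$, its out-of-plane
components are
\begin{equation}
I_{aL}=\mu x_a\zeta-\tfrac1{12}\dot T_{ab}s_b
-\tfrac34\mu(x_a\dot x_b-\dot x_ax_b)s_b .
\label{eq:IaL}
\end{equation}
The last term is constant on a Kepler orbit and does not radiate. In the measured
triad, define $\alpha_a=A_{az}/\N$ and $\beta_a=B_{az}/\N$. Up to errors $O(v^5)$,
\begin{align}
\N\alpha_a&=T^{(3)}_{ab}\theta_b+\mu(x_a\zeta)^{(3)}
-\tfrac1{12}T^{(4)}_{ab}s_b,\nonumber\\
\N\beta_a&=T^{(4)}_{ab}\theta_b+\mu(x_a\zeta)^{(4)}
-\tfrac1{12}T^{(5)}_{ab}s_b .
\label{eq:ab}
\end{align}
Every term here is $O(v^3)$ or smaller, so leading-order values are enough for
all of the coefficients.

Equations~(\ref{eq:ab}) contain four unknowns, the components of $\thv$ and of
$Q_{La}$. We eliminate the last two with the combinations
\begin{align}
E_1&=\alpha_n-\frac u\omega\alpha_\lambda-\frac{\beta_\lambda}{4\omega},
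\nonumber\\
E_2&=\beta_n+\frac{7u}{4\omega}\beta_\lambda-u\alpha_n
+\frac{3k+5\omega^2+23u^2}{3\omega}\alpha_\lambda .
\label{eq:E}
\end{align}
They are linear, so we can evaluate four contributions separately.

(a) \emph{The tilt.} From Eqs.~(\ref{eq:T3}) and (\ref{eq:T4}), the terms in
$\thv$ give
\begin{align}
E_1&=-\tfrac12u\theta_n-2\omega\theta_\lambda,\nonumber\\
E_2&=-\tfrac16(12k+4\omega^2+43u^2)\theta_n .
\label{eq:Etilt}
\end{align}

(b) \emph{The initial vertical velocity.} The homogeneous solution of
Eq.~(\ref{eq:zeta}) is $\zeta=\bm\tau\cdot\xx(t)$, with the constant vector
$\bm\tau=-(kb_\lambda/\omega)\lam$ evaluated at $t_0$. It enters
Eq.~(\ref{eq:ab}) in the same way as a tilt $\thv=\bm\tau$. Hence
$E_1=2kb_\lambda$ and $E_2=0$.

(c) \emph{The force.} The remaining part of $\zeta$ has $\zeta=\dot\zeta=0$,
$\ddot\zeta=f$, $\zeta^{(3)}=\dot f$ and $\zeta^{(4)}=\ddot f-kf$ at $t_0$. The
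Leibniz rule, with $\ddot\xx=-k\xx$, gives
\begin{align}
\alpha_n&=\frac{\dot f+3uf}{kr},&\alpha_\lambda&=\frac{3\omega f}{kr},\nonumber\\
\beta_n&=\frac{\ddot f+4u\dot f-7kf}{kr},&\beta_\lambda&=\frac{4\omega\dot f}{kr}.
\label{eq:force}
\end{align}
Thus $E_1=0$ for any force. Using $\dot u=\omega^2-k-u^2$ we also find
\begin{align}
krE_2&=\ddot f+10u\dot f+(5\omega^2-4k+20u^2)f\nonumber\\
&=\frac1{r^5}\left(\frac{d^2}{dt^2}+k\right)(r^5f).
\label{eq:annihilate}
\end{align}
For the spin-spin term of Eq.~(\ref{eq:f}), $r^5f$ is a constant linear
combination of the components of $\xx$. It is annihilated by $d^2/dt^2+k$, and
$Q_{ij}$ drops out whatever its value. For the spin-orbit term,
Appendix~\ref{app:kepler} gives
\begin{equation}
E_2=2\omega(k-u^2-\omega^2)b_n-u(3k-2u^2-2\omega^2)b_\lambda .
\label{eq:ESO}
\end{equation}

(d) \emph{The spin term in the quadrupole.} From Eqs.~(\ref{eq:T4}) and
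(\ref{eq:T5}), the terms in $\mathbf s$ give
\begin{align}
-12E_1={}&(4k+3u^2)s_n+3u\omega s_\lambda,\nonumber\\
-36E_2={}&u(32\omega^2-66k-7u^2)s_n\nonumber\\
&+\omega(32\omega^2-48k-7u^2)s_\lambda,
\end{align}
where $s_n=-\sigma_\lambda$ and $s_\lambda=\sigma_n$.

Contributions (b)--(d) add up to $E_1=\Gamma_1$ and $E_2=\Gamma_2$, as given in
Eqs.~(\ref{eq:G1}) and (\ref{eq:G2}). Because $\zz$ is an eigenvector of $A$, we
have $\alpha_n=\alpha_\lambda=0$, and Eq.~(\ref{eq:E}) becomes
\begin{align}
-\frac{\beta_\lambda}{4\omega}&=\Gamma_1-\frac u2\theta_n-2\omega\theta_\lambda,
\nonumber\\
\beta_n+\frac{7u}{4\omega}\beta_\lambda&=
\Gamma_2-\frac{12k+4\omega^2+43u^2}{6}\theta_n .
\end{align}
The solution is Eq.~(\ref{eq:theta}). Its denominator is a sum of non-negative
terms and is at least $4\omega^2$, so the inversion is regular at every point of
every orbit that we consider. Replacing the dynamical quantities by their measured
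values changes $\thv$ by $O(v^2\cdot v^3)$. This completes the derivation of
Eq.~(\ref{eq:main}).

If the total mass is known, as it is in a simulation, the same data also give the
individual spins. We find $r=(M/k)^{1/3}$, and then $\delta$ and $\Delta_+$
separately from Eq.~(\ref{eq:plus}). The in-plane parts of
\begin{equation}
\mathbf a_1=\sig-\frac{1+\delta}2\Del,\qquad
\mathbf a_2=\sig+\frac{1-\delta}2\Del
\end{equation}
follow with errors $O(Mv^2)$. Reversing the common sign of $\nn$ and $\lam$
exchanges the labels of the two bodies.

\subsection{Comparison with the quadrupole-aligned direction}
\label{sec:QA}

We now take a circular orbit and work through $O(v^3)$. Contributions (b)--(d)
give
\begin{equation}
\frac{B_{aL}}{\N}=-8\omega^3\left(2b_n+\frac{\sigma_n}6,\;
-2b_\lambda-\frac{\sigma_\lambda}6\right),
\end{equation}
while $T^{(4)}=8\N\omega^2(1,0,-1)$. The axis of $B$ is therefore tilted from
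$\Lh$ by $\thv_B=\omega(2\bb+\sig/6)_\perp$, where $\perp$ denotes the in-plane
part.

The QA procedure maximizes $|\Psi_{4,22}|^2+|\Psi_{4,2-2}|^2$, which is
proportional to $|\ddot U_{++}|^2+\frac{16}9|\ddot V_{++}|^2$. In a frame tilted by
a small $\thv$, the first term is $256\N^2\omega^4(1-|\thv-\thv_B|^2)$. In the
second, $\ddot V_{++}$ is replaced by $\ddot V_{++}-2\theta_+\ddot V_{+L}$, where
\begin{equation}
\ddot V_{++}=-\frac{3\N\omega^2}{2r}\Delta_+,\qquad
\ddot V_{+L}=-\frac12\N r\omega^3\delta .
\end{equation}
Up to a positive factor and a constant, the function to be maximized is
$-|\thv-\thv_B|^2-(\omega\delta/48)\,\thv\cdot\Del$. The QA direction is thus
\begin{equation}
\Lh_{\rm QA}=\Lh+\omega\left(\frac{43}6\sig-\frac{385}{96}\delta\Del\right)_\perp
+O(v^4).
\label{eq:QA}
\end{equation}
The offset varies only on the precession time scale. The QA direction is
therefore as smooth as $\Lh$ at this order, as seen in
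Refs.~\cite{Schmidt2011,Hamilton2018}, although the two are not equal.

We can check Eq.~(\ref{eq:QA}) against earlier work for equal masses. The current
quadrupole then drops out, and the QA direction coincides with the principal axis.
By Eq.~(2.9c) of Ref.~\cite{Kidder1995}, the orbit average of $\Lh$ minus the
normal to the covariant orbital plane is $-\frac54\omega\sig_\perp$. The mean
offset of $\Lh_{\rm QA}$ from that normal is then $\frac{71}{12}\omega\sig_\perp$.
The non-oscillating terms in Eq.~(33) of Ref.~\cite{Ochsner2012} give
$(\frac{29}{12}+\frac72)\omega\sig_\perp$, which is the same.

The binary of Ref.~\cite{Schmidt2011} has $X_1=3/4$, $\mathbf a_2=0$ and an
in-plane spin with $|\mathbf a_1|=9M/16$. Equation~(\ref{eq:QA}) gives an offset of
$2.14\,M\omega$ radians, or about $3.7^\circ$ at $M\omega=0.03$. This is comparable
to the $2^\circ$ shift that was needed there to align the QA direction with the
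dynamics, although the higher-order terms are not small at that frequency.

A different use of the mass quadrupole alone cannot remove the offset. On a
circular orbit $T^{(3)}\mathbf s=2\omega\,\ddot T\sig_\perp$ at all times, so the
spin term in Eq.~(\ref{eq:IaL}) acts on $U_{ij}$ as a constant tilt by
$-\omega\sig_\perp/6$. For $\delta\ne0$ we can change $\sig_\perp$ while holding
$\bb$ and the aligned spins fixed, and undo the effect by tilting the orbit. The
two binaries then have the same $U_{ij}$ through $O(v^3)$ for any fixed number of
orbits, but their directions $\Lh$ differ at $O(v^3)$. Any rule with bounded
sensitivity to $U_{ij}$ and its derivatives has an error of that order for at
least one of them.

\subsection{The limit set by gauge freedom}
\label{sec:gauge}

Consider the canonical transformation generated by
\begin{equation}
g=\gamma\,\frac k\mu\,(\xx\cdot\mathbf p)(\mathbf L\cdot\bb),
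\end{equation}
where $\gamma$ is any number. This is part of the known gauge freedom of the
next-to-leading-order spin-orbit Hamiltonian~\cite{Damour2008}. It reduces to the
identity when gravity is switched off. It changes $\xx$ and $\mathbf p$ at relative
order $v^5$ and the spins at relative order $v^4$, so Eqs.~(\ref{eq:H}) and
(\ref{eq:moments}) keep their form. The new variables describe the same binary,
with the same signal, and are as admissible as the old ones.

The orbital angular momentum does change. It commutes with $k$ and with
$\xx\cdot\mathbf p$, and $\{\mathbf L,\mathbf L\cdot\bb\}=\bb\times\mathbf L$, so
at leading order
\begin{equation}
\Lh\;\to\;\Lh+\gamma\,v^2u\;\bb\times\Lh .
\end{equation}
On an eccentric orbit with $\bb_\perp\ne0$ this shift is of order $v^5$ wherever
$\dot r\ne0$. A direction calculated from the signal is the same for all
$\gamma$, so it cannot agree with $\Lh$ to $o(v^5)$ for two different values of
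$\gamma$. Equation~(\ref{eq:main}) therefore has the highest order of accuracy that
is possible for general orbits without a choice of gauge.

\section{Discussion}
\label{sec:discussion}

We have shown that the $\ell=2$ and $\ell=3$ modes at one instant determine the
direction of a binary's orbital angular momentum through 2PN order, and have given
the formula. The error is one full PN order smaller than that of the QA direction,
and the formula covers eccentric orbits and bodies with unknown quadrupole moments.
Together with the minimal-rotation condition~\cite{Boyle2011} it defines a
coprecessing frame whose axis is the $\Lh$ of PN theory. This should be useful when
the precession angles and in-plane spins of an NR waveform are compared with those
of an analytic model, because the comparison then needs neither horizon data nor a
map between source time and retarded time.

The result has several limits. It is asymptotic, and we have not applied it to
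numerical waveforms. We therefore do not know how large the gain is in the last
orbits, and we make no claim about merger or ringdown. The $O(v^5)$ error is also
not uniform as the eccentricity approaches one.

The method relies on subdominant modes, which are more affected by numerical noise
than the dominant ones. It also assumes the center-of-mass frame. A displacement
$d$ of the origin along $\Lh$ changes the inferred $\Del$ by an amount of order
$vd$, so the asymptotic frame should be fixed first~\cite{Mitman2021}.

Finally, the argument of Sec.~\ref{sec:gauge} does not apply to circular orbits,
where $u=0$, and it does not prevent further progress within one chosen gauge. In
both cases the next correction would require the next-to-leading-order spin-orbit
terms in the dynamics and in the moments.

\appendix

\section{Radiative moments from the waveform}
\label{app:moments}

At distance $R$ in the direction $\mathbf N$, the transverse-traceless (TT) metric
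perturbation is~\cite{Thorne1980,Blanchet2014}
\begin{align}
h_{ij}=\frac1R\Big[&2U_{ij}+\tfrac23U_{ijk}N_k
-\tfrac83N_p\epsilon_{pq(i}V_{j)q}\nonumber\\
&-N_pN_k\epsilon_{pq(i}V_{j)qk}+\dots\Big]^{\rm TT}.
\label{eq:hTT}
\end{align}
The overall sign matters in Step 2, so data in another convention must first be
converted to this one. Define $\tilde h_{ij}=\epsilon_{ipq}N_ph_{qj}$. For STF
tensors $W$,
\begin{align}
\oint (W_{ij})^{\rm TT}d\Omega&=\frac{8\pi}5W_{ij},\nonumber\\
\oint (W_{l\langle ij}N_l)^{\rm TT}N_{k\rangle}\,d\Omega&=\frac{8\pi}{21}W_{ijk}.
\end{align}
Multipoles of different order or parity are orthogonal, and hence
\begin{align}
U_{ij}&=\frac{5R}{16\pi}\oint h_{ij}\,d\Omega,\nonumber\\
V_{ij}&=\frac{15R}{64\pi}\oint\tilde h_{ij}\,d\Omega,\nonumber\\
U_{ijk}&=\frac{63R}{16\pi}\oint h_{\langle ij}N_{k\rangle}\,d\Omega,\nonumber\\
V_{ijk}&=\frac{21R}{8\pi}\oint\tilde h_{\langle ij}N_{k\rangle}\,d\Omega .
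\end{align}
These are fixed linear combinations of the $\ell=2$ and $\ell=3$ modes and their
complex conjugates. The ratio $4/3$ of the two quadrupole coefficients in
Eq.~(\ref{eq:hTT}) is the origin of the weight $16/9$ in Sec.~\ref{sec:QA}.

\section{Time derivatives along a Kepler orbit}
\label{app:kepler}

For $\ddot\xx=-k\xx$ we have $\dot\xx=r(u\nn+\omega\lam)$,
$\dot\nn=\omega\lam$, $\dot\lam=-\omega\nn$ and
\begin{gather}
\dot u=\omega^2-k-u^2,\qquad \dot\omega=-2u\omega,\nonumber\\
\dot k=-3uk,\qquad \dot\N=-u\N .
\end{gather}
Differentiating $\ddot T_{ab}=2\mu(\dot x_a\dot x_b-kx_ax_b)$ gives
\begin{equation}
T^{(3)}_{ab}=-4\mu k(x_a\dot x_b+\dot x_ax_b)-2\mu\dot kx_ax_b,
\end{equation}
which is Eq.~(\ref{eq:T3}). If a planar tensor has components
$\N(c_1,c_2,c_3)$ in the rotating basis, then its derivative has components
$\N(c_1',c_2',c_3')$ with
\begin{align}
c_1'&=\dot c_1-uc_1-2\omega c_2,\nonumber\\
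c_2'&=\dot c_2-uc_2+\omega(c_1-c_3),\nonumber\\
c_3'&=\dot c_3-uc_3+2\omega c_2 .
\end{align}
Applying this rule twice yields Eqs.~(\ref{eq:T4}) and (\ref{eq:T5}).

Next, $\xi=x_+$ obeys $\ddot\xi=-k\xi$, with $\xi=r$ and $\dot\xi=r(u+i\omega)$ at
$t_0$. Using $\ddot k=k(12u^2-3\omega^2+3k)$ we obtain
\begin{align}
\xi^{(3)}&=-\dot k\xi-k\dot\xi=kr(2u-i\omega),\nonumber\\
(\xi^3)^{(4)}&=(21k^2-3\ddot k)\xi^3-30\dot k\xi^2\dot\xi-60k\xi\dot\xi^2
\nonumber\\
&=kr^3\,\Pi .
\end{align}
Together with $\mu(\xi^2)^{(4)}=B_{++}$ and $\N=\mu kr^2$, these give
Eq.~(\ref{eq:plus}).

Finally, let $\rho=r^2$ and $y=\mathbf w\cdot\xx$, so that $\ddot y=-ky$. The
spin-orbit term of Eq.~(\ref{eq:f}) is $f=MF/r^5$, where
$F=2\rho\dot y-\frac32\dot\rho y$. We have $\dot\rho=2u\rho$,
$\ddot\rho=2(u^2+\omega^2-k)\rho$ and $\rho^{(3)}=-2ku\rho$. Therefore
\begin{align}
\ddot F+kF&=-\ddot\rho\,\dot y
-\big(4k\dot\rho+2\dot k\rho+\tfrac32\rho^{(3)}\big)y\nonumber\\
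&=\rho\big[2(k-u^2-\omega^2)\dot y+kuy\big].
\end{align}
At $t_0$, $y=-rb_\lambda$ and $\dot y=r(\omega b_n-ub_\lambda)$. Substituting into
Eq.~(\ref{eq:annihilate}) gives Eq.~(\ref{eq:ESO}).

\begin{thebibliography}{99}

\bibitem{Schmidt2012} P.~Schmidt, M.~Hannam and S.~Husa,
Phys. Rev. D \textbf{86}, 104063 (2012).

\bibitem{Varma2019} V.~Varma \emph{et al.},
Phys. Rev. Research \textbf{1}, 033015 (2019).

\bibitem{Schmidt2011} P.~Schmidt, M.~Hannam, S.~Husa and P.~Ajith,
Phys. Rev. D \textbf{84}, 024046 (2011), arXiv:1012.2879.

\bibitem{OShaughnessy2011} R.~O'Shaughnessy, B.~Vaishnav, J.~Healy, Z.~Meeks and
D.~Shoemaker, Phys. Rev. D \textbf{84}, 124002 (2011), arXiv:1109.5224.

\bibitem{Boyle2011} M.~Boyle, R.~Owen and H.~P.~Pfeiffer,
Phys. Rev. D \textbf{84}, 124011 (2011), arXiv:1110.2965.

\bibitem{Boyle2013} M.~Boyle,
Phys. Rev. D \textbf{87}, 104006 (2013), arXiv:1302.2919.

\bibitem{Thomas2026} L.~M.~Thomas, K.~Chatziioannou, S.~Johar, T.~Knapp and
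M.~Boyle, arXiv:2603.29307.

\bibitem{Ochsner2012} E.~Ochsner and R.~O'Shaughnessy,
Phys. Rev. D \textbf{86}, 104037 (2012), arXiv:1205.2287.

\bibitem{Boyle2014} M.~Boyle, L.~E.~Kidder, S.~Ossokine and H.~P.~Pfeiffer,
arXiv:1409.4431.

\bibitem{Hamilton2018} E.~Hamilton and M.~Hannam,
Phys. Rev. D \textbf{98}, 084018 (2018), arXiv:1807.06331.

\bibitem{Sun2024} D.~Sun \emph{et al.},
Phys. Rev. D \textbf{110}, 104076 (2024).

\bibitem{Arun2009} K.~G.~Arun, A.~Buonanno, G.~Faye and E.~Ochsner,
Phys. Rev. D \textbf{79}, 104023 (2009), arXiv:0810.5336.

\bibitem{Damour2001} T.~Damour, Phys. Rev. D \textbf{64}, 124013 (2001).

\bibitem{Poisson1998} E.~Poisson, Phys. Rev. D \textbf{57}, 5287 (1998).

\bibitem{Kidder1995} L.~E.~Kidder,
Phys. Rev. D \textbf{52}, 821 (1995), arXiv:gr-qc/9506022.

\bibitem{Blanchet2014} L.~Blanchet, Living Rev. Relativity \textbf{17}, 2 (2014).

\bibitem{Buonanno2013} A.~Buonanno, G.~Faye and T.~Hinderer,
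Phys. Rev. D \textbf{87}, 044009 (2013), arXiv:1209.6349.

\bibitem{Blanchet2011} L.~Blanchet, A.~Buonanno and G.~Faye,
Phys. Rev. D \textbf{84}, 064041 (2011).

\bibitem{Damour2008} T.~Damour, P.~Jaranowski and G.~Sch\"afer,
Phys. Rev. D \textbf{78}, 024009 (2008), arXiv:0803.0915.

\bibitem{Mitman2021} K.~Mitman \emph{et al.},
Phys. Rev. D \textbf{104}, 024051 (2021), arXiv:2105.02300.

\bibitem{Thorne1980} K.~S.~Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).

\end{thebibliography}

\end{document}
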